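\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\spw}[2]{\lfloor #1\rceil^{#2}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{define}{\bf Definition}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{rem}{\bf Remark}

\title{\LARGE \bf A short convergence proof for the higher order
super-twisting algorithm on perturbed chains of integrators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Chitour, Harmouche and Laghrouche proved that their Higher Order
Super-Twisting (HOST) controller stabilizes a chain of integrators of any
length in finite time, in spite of a Lipschitz perturbation. We give a
simpler proof of this theorem, for the same controller and the same gains.
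It uses a Lyapunov function which is positive definite by inspection and
whose decay, perturbation included, comes from one differentiation and one
comparison of signs. The same computation handles a time-varying control
coefficient, for which we also correct one of the original statements.
The classical super-twisting algorithm serves as an illustration.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Sliding mode control rejects matched perturbations exactly, but its
discontinuous input causes chattering. For a single integrator, the
super-twisting algorithm \cite{Levant93} places the discontinuity under an
integral and thereby rejects Lipschitz perturbations with a continuous
input. Strict Lyapunov functions for it were found by Polyakov and Poznyak
\cite{PP09}, Moreno and Osorio \cite{MO12}, and Seeber and Horn \cite{SH17},
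among others. Chitour, Harmouche and Laghrouche \cite{CHL,LHC} extended the
algorithm to the perturbed chain $\dot z_i=z_{i+1}$ for $i<r$,
$\dot z_r=\gamma u+\varphi$. Starting from a homogeneous stabilizer $u_0$ of
the pure chain and a Lyapunov function $V_1$ for it, their HOST controller
adds to $u_0$ an integral of $-\partial V_1/\partial z_r$. Other homogeneous
integral controllers, with their own Lyapunov functions and gain conditions,
appear in \cite{Moreno15,MMPE19,MM20}.

The main theorem of \cite{CHL}, Theorem~2 there, says that a rescaled HOST
controller gives finite-time convergence when $\gamma$ is constant and
$\dot\varphi$ is bounded. Its proof, the shortest we know of, goes through the
pure chain \cite[Theorem~1]{CHL}. With unit gains, and with $\xi$ denoting the
sum of the integral action and the perturbation, it starts from the weak
Lyapunov function $V=V_1+\xi^2/2$ and forms $W=AV^{3/2}-z_r\xi$. Four
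comparisons of homogeneous functions on $\R^{r+1}$ follow. They show that $W$
is positive definite for large $A$, that $\dot W$ is negative definite for
large $A$, that $\dot W\le-dW^{2/3}$, and that the contribution of a small
$\dot\varphi$ can be absorbed. One may avoid $W$ by combining an invariance
principle with the robustness theory of homogeneous differential inclusions
\cite{Levant05}, but these tools are heavier and give no constants.

In this paper we use instead the function
\begin{equation}\label{U}
U(z,\xi)=V_1(z)+|s|,\qquad s=\tfrac12\,\xi|\xi|-\mu z_r ,
\end{equation}
with $\mu>0$ small. It vanishes only at the origin, whatever $\mu$ is. Where
$s$ and $\xi$ have the same sign, $U=V-\mu z_r\sign\xi$. The derivative of the
last term contains $-\mu|\xi|$, which beats the contribution $\xi\dot\varphi$
of the perturbation. Where the signs differ, $\xi^2\le2\mu|z_r|$, and $\xi$ is
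too small to spoil the decay of $V_1$. This is the whole argument. It treats
the perturbed chain directly and needs neither $W$ nor any compactness
argument in $\R^{r+1}$.

The controller, its hypotheses, the variable $\xi$ and the cancellation of
$\xi\,\partial V_1/\partial z_r$ in $\dot V$ are due to \cite{CHL}. The closest
relative of \eqref{U} that we know is the piecewise Lyapunov function of
Seeber \cite{Seeber23} for the planar algorithm, whose pieces are also linear
in one state and quadratic in the other. Coupling the integrator with the
plant state inside an energy is a familiar device in passivity-based control,
see e.g.\ \cite{FDOM}. We have not met \eqref{U} itself in the literature.

We also treat the other stabilization statements of \cite{CHL}, whose numbering
we take from the arXiv text. Proposition~1 there (variable $\gamma$, bounded
$\varphi$) follows from the same computation. Theorem~3 there (variable
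$\gamma$, unbounded $\varphi$) is false as stated, and we reach its conclusion
under the same hypotheses with another controller. Theorem~1 there allows more
degrees of homogeneity and includes an assertion on $W$ itself. We prove both
for completeness, but we claim no real simplification on these two points.

Section~\ref{sec:main} contains the setting, the proof of the main theorem and
these complements. Section~\ref{sec:ex} illustrates the method for $r=1$.

{\bf Notations.}
The canonical basis of $\R^r$ is $e_1,\dots,e_r$, and
$J_rz=(z_2,\dots,z_r,0)^T$. We write $\partial_r$ for
$\partial/\partial z_r$, $\spw{x}{b}$ for $|x|^b\sign x$, and $D_\lb$ for
$\mathrm{diag}(\lb^r,\dots,\lb)$. Trajectories are Filippov solutions
\cite{Filippov} of the plant extended by the integrator. A controller
\emph{stabilizes in finite time} if the origin of that extended system is
Lyapunov stable and every trajectory reaches it in finite time and stays there.

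%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence of the higher order super-twisting feedback}
\label{sec:main}

\subsection{The controller and its hypotheses}\label{sec:set}

\begin{define}\label{def}
{\it Let $r\ge1$ and $\kappa<0<p$ with $p+(r+1)\kappa\ge0$. Put
$p_i=p+(i-1)\kappa$ and $\alpha=1+\kappa/(2p_{r+1})\in[1/2,1)$. Homogeneity
refers to the dilations $\delta_\vep$ with weights $p_1,\dots,p_r$ on $z$, and
to the weight $p_{r+1}$ on $\xi$. Let $u_0:\R^r\to\R$ be measurable, locally
bounded and homogeneous of degree $p_{r+1}$. Let $V_1:\R^r\to\R_+$ be
continuous, positive definite, $C^1$ off the origin and homogeneous of degree
$2p_{r+1}$. The pair $(u_0,V_1)$ is \emph{admissible} if, for some $c>0$ and
all $z\neq0$,
\[
(i)\quad \langle\nabla V_1,\,J_rz+u_0e_r\rangle\le-cV_1^\alpha,
\qquad\qquad
(ii)\quad u_0\,\partial_rV_1\le0 .
\]
Its HOST controller with gains $k_P\ge1$ and $k_I>0$ is
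\begin{equation}\label{ST}
u_{ST}(z,t)=k_Pu_0(z(t))-k_I\int_0^t\partial_rV_1(z(\tau))\,d\tau .
\end{equation}}
\end{define}

These are the hypotheses used in \cite{CHL}, where examples are built from
Hong's feedback \cite{Hong}. Homogeneity leaves no other choice for the
exponent in $(i)$. The sign in $(ii)$ is misprinted in \cite{CHL}: the proof
there uses the one above, and $(i)$ at $z=e_1$ excludes the opposite one.

From now on an admissible pair and gains $k_P\ge1$, $k_I>0$ are fixed. By
$(ii)$, the pair $(k_Pu_0,k_IV_1)$ is admissible, with $ck_I^{1-\alpha}$ in
place of $c$. \emph{In all proofs we therefore take $k_P=k_I=1$.} Let $a$ bound
$|u_0|$, $|\partial_rV_1|$ and $|z_r|$ on the compact set $\{V_1=1\}$. By
homogeneity,
\begin{equation}\label{a}
|u_0|\le aV_1^{1/2},\qquad
|\partial_rV_1|\le aV_1^{\alpha-1/2},\qquad
|z_r|\le aV_1^{3/2-\alpha}.
\end{equation}
At a discontinuity, $u_0$ and $\partial_rV_1$ stand for any of their Filippov
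values. Inequalities $(i)$ and \eqref{a} remain true for these values, since
they pass to limits and convex combinations. By \eqref{a}, both functions grow
sublinearly, so trajectories exist for all $t\ge0$.

\begin{rem}\label{rem:cross}
As in \cite{MO12}, it is enough to differentiate at times when $z\neq0$.
Indeed, if $z(t)=0\ne\xi(t)$ in one of the closed loops below, then $\dot z_r$
has the sign of $\xi(t)$ a.e.\ near $t$. Hence $z$ has finitely many zeros on
any compact interval where $(z,\xi)\neq0$. Our Lyapunov functions are
continuous, and locally Lipschitz on $\{z\neq0\}$, so their differential
inequalities can be integrated across these zeros. In particular, if
$\dot U\le-dU^\nu$ for a.e.\ $t$ with $z(t)\ne0$, where $d>0$ and $\nu<1$, then
$U^{1-\nu}$ decreases at rate at least $d(1-\nu)$ as long as it is positive.
For $U$ homogeneous and positive definite, this is finite-time stability.
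\end{rem}

%=====================================================================
\subsection{Stabilization of the perturbed chain: constant control coefficient}

Consider the system
\begin{equation}\label{plant}
\dot z=J_rz+(\gamma u+\varphi)e_r,
\end{equation}
where $\gamma$ and $\varphi$ are Lipschitz functions of time with
\begin{equation}\label{bounds}
0<\gamma_m\le\gamma\le\gamma_M,\qquad
|\dot\gamma|\le\overline\gamma,\qquad
|\dot\varphi|\le\overline\varphi .
\end{equation}
In this subsection and the next, $p+(r+1)\kappa=0$. Thus $\alpha=1/2$, and
\eqref{a} reads
\[
|u_0|\le a\sqrt{V_1},\qquad|\partial_rV_1|\le a,\qquad|z_r|\le aV_1 .
\]
The rescaled feedback $u_{ST}(D_\lb z,\lb t)$ of \cite{CHL} is \eqref{ST}
applied to the curve $\tau\mapsto D_\lb z(\tau/\lb)$ at time $\lb t$. Since
$D_\lb z=\delta_\vep(z/\lb)$ for $\vep^{-\kappa}=\lb$, it equals
$\lb\,u_{ST}(z/\lb,t)$, and we write it in this form. Here is the main theorem,
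\cite[Theorem~2]{CHL}.

\begin{theorem}\label{th1}
Assume that $p+(r+1)\kappa=0$ and $\gamma\equiv\gamma_m$. There is $\mu>0$,
depending only on the admissible pair and the gains, such that
$u=\lb\,u_{ST}(z/\lb,t)/\gamma_m$ stabilizes \eqref{plant} in finite time for
every positive $\lb\ge2\overline\varphi/\mu$. This control is continuous if
$u_0$ is.
\end{theorem}

{\bf Proof of Theorem~\ref{th1}.}
Take $\mu>0$ so small that
\begin{equation}\label{mu}
\mu a\le1,\qquad \mu(1+a)+2(a+\mu)\sqrt{2\mu a}\le c .
\end{equation}
After dividing $z$, $u$ and $\varphi$ by $\lb$, we may assume that $\lb=1$ and
$|\dot\varphi|\le\mu/2$. With $\xi=\varphi-\int_0^t\partial_rV_1$, the closed
loop is
\begin{equation}\label{loop}
\dot z=J_rz+(u_0+\xi)e_r,\qquad \dot\xi=-\partial_rV_1+\dot\varphi .
\end{equation}
Let $U$ and $s$ be given by \eqref{U}, and put $\sigma=1$ if $s\ge0$ and
$\sigma=-1$ otherwise. Since $s$ is locally absolutely continuous in time,
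$\frac{d}{dt}|s|=\sigma\dot s$ a.e. By $(i)$, for a.e.\ $t$ with $z(t)\neq0$,
\begin{align}
\dot U&\le-c\sqrt{V_1}+\xi\,\partial_rV_1
   +\sigma|\xi|(\dot\varphi-\partial_rV_1)-\sigma\mu(u_0+\xi)\nonumber\\
&\le-(c-\mu a)\sqrt{V_1}-\frac\mu2|\xi|
   +(\xi-\sigma|\xi|)(\partial_rV_1-\sigma\mu).\label{key}
\end{align}
The last product is zero unless $\sigma\xi<0$. In that case
$0\le\sigma s=-\xi^2/2-\sigma\mu z_r$, so $\xi^2\le2\mu aV_1$ and the product is
at most $2(a+\mu)\sqrt{2\mu a}\sqrt{V_1}$. From \eqref{mu} and
$U\le2V_1+\xi^2/2$ we get
\begin{equation}\label{decay}
\dot U\le-\frac\mu2\big(2\sqrt{V_1}+|\xi|\big)\le-\frac\mu2\sqrt U .
\end{equation}
By Remark~\ref{rem:cross}, $U$ is non increasing and $(z,\xi)=0$ for all
$t\ge4\sqrt{U(0)}/\mu$. The continuity statement holds because the integrand in
\eqref{ST} is bounded. $\blacksquare$

%=====================================================================
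\subsection{Stabilization of the perturbed chain: variable control coefficient}

Put $\gamma_d=(\gamma_m+\gamma_M)/2$ and $\delta_\gamma=1-\gamma_m/\gamma_M$.

\begin{rem}\label{rem:false}
For small $\delta_\gamma$, \cite[Theorem~3]{CHL} claims finite-time
stabilization under \eqref{bounds} by a controller whose integral is reset
periodically. This cannot hold. That integral has a bounded integrand and runs
over an interval of bounded length, so the control is bounded while $z=0$. But
$z\equiv0$ requires $u=-\varphi/\gamma$, which is unbounded for
$\varphi(t)=\overline\varphi\,t$ with $\overline\varphi>0$.
\end{rem}

We replace the resets by a growing gain. Given a positive affine function
$\ell(t)$, define $y\in\R^r$ by the triangular system
$z_i=\ell y_i+(i-1)\dot\ell\,y_{i-1}$, $1\le i\le r$, and set
\begin{equation}\label{uell}
u=\big(\ell\,u_{ST}(y,t)+r\dot\ell\,y_r\big)/\gamma_d .
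\end{equation}
For $\ell\equiv\lb$ this is $\lb\,u_{ST}(z/\lb,t)/\gamma_d$, so that case $(a)$
below is \cite[Proposition~1]{CHL}. Scaling the output by a function of time is
a known technique, see \cite{SWHK}. Growing gains are used in \cite{COLF} to
reach a neighborhood of the origin under unbounded perturbations.

\begin{theorem}\label{th2}
Assume that $p+(r+1)\kappa=0$ and that \eqref{bounds} holds. There are
$\delta_0,\lb_0>0$ such that, if $\delta_\gamma\le\delta_0$ and $\lb\ge\lb_0$,
the feedback \eqref{uell} stabilizes \eqref{plant} in finite time in each of
the following cases:
\begin{description}
\item[$(a)$] $\ell\equiv\lb$, and $|\varphi|\le\varphi_M$ for a given
$\varphi_M>0$;
\item[$(b)$] $\ell(t)=\lb(1+t)$, with no bound on $\varphi$.
\end{description}
Here $\delta_0$ depends only on the pair and the gains, while $\lb_0$ also
depends on the constants in \eqref{bounds} and, in case $(a)$, on $\varphi_M$.
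The control is continuous if $u_0$ is.
\end{theorem}

{\bf Proof of Theorem~\ref{th2}.}
Leibniz's rule applied to $z_1=\ell y_1$ gives $\dot y_i=y_{i+1}$ for $i<r$ and
$\dot z_r=\ell\dot y_r+r\dot\ell y_r$. Evaluate $u_0$, $V_1$ and $U$ at $y$, and
put $g=\gamma/\gamma_d$, $f=\varphi/\ell$ and $\xi=f/g-\int_0^t\partial_rV_1$.
Then
\[
\dot y=J_ry+(u_0+\xi+w)e_r,\qquad \dot\xi=-\partial_rV_1+\rho,
\]
where $w=(g-1)(u_0+\xi+ry_r\dot\ell/\ell)$ and $\rho=\frac{d}{dt}(f/g)$. Note
that $|g-1|\le\delta_0$. With $\mu$ as in \eqref{mu}, choose $\delta_0\le1/2$
such that $(a+\mu)(a+\sqrt2)\delta_0\le\mu/4$ and $(a+\mu)ra\delta_0\le2$.

Let $M=\varphi_M$ and $t_0=0$ in case $(a)$. Let $M=1+\overline\varphi$ and
$t_0=\max(0,|\varphi(0)|-1)$ in case $(b)$. For $t\ge t_0$ we have
$|f|\le M/\lb$ and $|\dot f|\le(\overline\varphi+M)/\lb$. Since $g\ge1/2$, it
follows that $|\rho|\le\mu/2$ as soon as
$\lb\ge\lb_0:=4(\overline\varphi+M+2M\overline\gamma/\gamma_d)/\mu$.

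For $t\ge t_0$, the computation leading to \eqref{decay} thus applies, with the
extra term $(\partial_rV_1-\sigma\mu)w$ in $\dot U$. As $V_1\le U$ and
$\xi^2/2\le|s|+\mu aV_1\le U$, this term is at most
$\frac\mu4\sqrt U+2U\dot\ell/\ell$. Therefore
\[
\dot U\le-\frac\mu4\sqrt U+2\frac{\dot\ell}{\ell}\,U,
\qquad\text{that is,}\qquad
\frac{d}{dt}\frac{\sqrt U}{\ell}\le-\frac{\mu}{8\ell}.
\]
Since $\int^\infty dt/\ell=\infty$, the function $U$, and with it $(z,\xi)$,
vanishes from some finite time $T$ on. If $U(0)$ is small, so is
$\varphi(0)=\lb g(0)\xi(0)$. Then $t_0=0$, $T\le1$ and $U\le4U(0)$, which gives
stability. $\blacksquare$

%=====================================================================
\subsection{Stabilization of the pure chain for every degree of homogeneity}

Let now $\gamma\equiv1$ and $\varphi\equiv0$, and allow any
$\alpha\in[1/2,1)$. Put $\xi=-k_I\int_0^t\partial_rV_1$. The next two
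statements together make up \cite[Theorem~1]{CHL}.

\begin{theorem}\label{th3}
The feedback \eqref{ST} stabilizes $\dot z=J_rz+ue_r$ in finite time.
\end{theorem}

{\bf Proof of Theorem~\ref{th3}.}
By Theorem~\ref{th1} we may assume that $\beta:=2\alpha-1>0$. Put $m=2-\beta$.
The analogue of \eqref{U} is
\[
U=V_1+\eta^2/2,\qquad\text{where}\quad \spw{\eta}{m}=\spw{\xi}{m}-m\mu z_r .
\]
Its derivative with respect to $\xi$ is
$\zeta=\spw{\eta}{\beta}|\xi|^{1-\beta}$. If $\xi\eta>0$, then $\zeta$ lies
between $\xi$ and $\eta$, and $|\xi-\eta|^m\le m\mu|z_r|$. Otherwise
$|\zeta|^m\le|\xi|^m+|\eta|^m=m\mu|z_r|$. In both cases, by \eqref{a}, $\eta$
and $\zeta$ are within $\theta\sqrt{V_1}$ of $\xi$, where
$\theta=2(m\mu a)^{1/m}$. Along \eqref{loop}, using Young's inequality in the
last line,
\begin{align*}
\dot U&\le-cV_1^\alpha+(\xi-\zeta)\partial_rV_1-\mu\spw{\eta}{\beta}(u_0+\xi)\\
&\le-(c-a\theta)V_1^\alpha-\mu|\eta|^{2\alpha}
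   +\mu(a+\theta)|\eta|^\beta\sqrt{V_1}\\
&\le-\big(c-a\theta-\mu(a+\theta)^{2\alpha}\big)V_1^\alpha
   -\frac\mu2|\eta|^{2\alpha}.
\end{align*}
For small $\mu$ this gives $\dot U\le-\frac\mu2U^\alpha$, and
Remark~\ref{rem:cross} applies. $\blacksquare$

The remaining assertion is not used anywhere above. Its proof is the
computation of \cite{CHL}, with explicit constants.

\begin{proposition}\label{prop}
There are $A,d>0$ such that $W=A(V_1+\xi^2/2k_I)^{2-\alpha}-z_r\xi$ is
continuous, positive definite, homogeneous and $C^1$ on $\{z\ne0\}$, and
satisfies $\dot W\le-dW^{1/(2-\alpha)}$ a.e.\ along the closed loop of
Theorem~\ref{th3} as long as $(z,\xi)\neq0$.
\end{proposition}

{\bf Proof of Proposition~\ref{prop}.}
The reduction to unit gains only rescales $A$. The regularity is clear, and
both terms of $W$ have degree $p_r+p_{r+1}$. Let $V=V_1+\xi^2/2$. By $(i)$,
$\dot V\le-cV_1^\alpha$, so $\frac{d}{dt}V^{2-\alpha}\le-cV_1$. By \eqref{a},
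\[
|z_r\xi|\le\sqrt2\,aV^{2-\alpha},\qquad
\frac{d}{dt}(z_r\xi)=\xi^2+u_0\xi-z_r\partial_rV_1
\ge\frac12\xi^2-\frac32a^2V_1 .
\]
For $A=\max\big(3a,(2+3a^2)/(2c)\big)$ we obtain
$\frac A2V^{2-\alpha}\le W\le2AV^{2-\alpha}$ and
$\dot W\le-V\le-(W/2A)^{1/(2-\alpha)}$. $\blacksquare$

\begin{rem}
In \cite{CHL}, $W$ is said to be $C^1$ off the origin. This has to be read as
``off $\{z=0\}$''. For $r=1$ and $V_1=|z|$, the function $W$ is not
differentiable at $(0,\xi)$ when $\xi\neq0$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example}\label{sec:ex}

Take $r=1$, $u_0=-k_1\spw{z}{1/2}$ and $V_1=k_2|z|$ with $k_1,k_2>0$. Then
\eqref{loop} is the classical super-twisting algorithm. For $z\ne0$, the exact
form of \eqref{key} is
\[
\dot U=-(k_2-\sigma\mu\sign z)\big(k_1|z|^{1/2}-(\xi-\sigma|\xi|)\sign z\big)
-(\mu-\sigma\dot\varphi)|\xi| ,
\]
and, as before, $\big|\xi-\sigma|\xi|\big|\le\sqrt{8\mu|z|}$. If
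$\overline\varphi<\mu<\min(k_2,k_1^2/8)$, it follows that
\[
\dot U\le-(k_2-\mu)\big(k_1-\sqrt{8\mu}\big)|z|^{1/2}
-(\mu-\overline\varphi)|\xi| .
\]
Hence $U$ proves finite-time stability whenever $k_2>\overline\varphi$ and
$k_1^2>8\overline\varphi$. We claim no novelty for this range of gains. It
shows that $U$ reaches the natural threshold for the integral gain, since
$z\equiv0$ requires $|\dot\varphi|\le k_2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

Replacing $\xi^2/2$ by $\big|\xi|\xi|/2-\mu z_r\big|$ in the weak Lyapunov
function of the HOST loop makes it strict and robust at once. The convergence
theorem of \cite{CHL} for perturbed chains then reduces to inequality
\eqref{key}, which also gives explicit bounds for the scaling parameter and the
settling time. For a variable control coefficient we still need, as in
\cite{CHL}, that $1-\gamma_m/\gamma_M$ be small. Removing this restriction is
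not addressed here.

\end{document}
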